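\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\newcommand{\KK}{\mathbb K}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\hgt}{height}
\DeclareMathOperator{\dist}{dist}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Problem}[Theorem]{Problem}

\begin{document}
\title{A short proof of the retract theorem for cut algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R\"omer and Saeedi Madani proved that a neighborhood-minor of a graph gives an algebra retract of its cut algebra. We deduce this theorem in a few lines from one substitution of variables, and the same lines prove it for every retract of the graph. We also give computer-free proofs of their classifications of complete intersections and of linear resolutions, and show that the theorem fails for arbitrary induced subgraphs.
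\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Let $\KK$ be a field and $G=(V,E)$ a finite simple graph. For $A\subseteq V$, the \emph{cut set} $\Cut(A)$ consists of the edges with exactly one end in $A$. It is encoded by the monomial
\[
u_A:=\prod_{e\in \Cut(A)}s_e\prod_{e\in E\setminus \Cut(A)}t_e\ \in\ \KK[s_e,t_e:e\in E],
\]
and these monomials generate the \emph{cut algebra} $\KK[G]$. Let $S_G$ be the polynomial ring with one variable $q_A=q_{V\setminus A}$ for each unordered partition of $V$ into two possibly empty parts. The \emph{cut ideal} $I_G$ is the kernel of the map $S_G\to\KK[G]$, $q_A\mapsto u_A$.

These objects go back to Sturmfels and Sullivant \cite{SS}, who observed that contracting an edge leads to a face of the cut polytope, and so to an algebra retract. For induced subgraphs there need not be such a face; see Ohsugi's example in \cite[Example~5.1]{RS}. The main theorem of R\"omer and Saeedi Madani \cite[Theorem~5.4]{RS} says that one still obtains an algebra retract from the induced subgraphs which they call neighborhood-minors.

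We know of two earlier proofs. The one in \cite{RS} defines a map on the variables $q_A$ and verifies, by a case distinction, that it respects every binomial relation. The one in \cite[Sections~4 and~5]{RS2}, by the same authors, passes to cographic matroids. It shows that neighborhood-minors give generalized series minors, and these are handled through matroidal retracts, whose definition again requires all binomial relations to be respected.

Our proof does not look at relations. A map of graphs gives a substitution between the polynomial rings which \emph{contain} the cut algebras, and a substitution is automatically well defined. Sending all deleted vertices to one vertex retracts a graph onto its neighborhood-minor, and the theorem follows. The argument uses only the definitions, and it applies to all graph retracts.

For neighborhood-minors, the resulting maps of cut algebras are those of \cite{RS}, where the projection is already obtained by setting variables equal to $1$. Our contribution is to obtain both maps from one formula. Identifying vertices is a familiar operation on cuts, called collapsing; see \cite[Chapter~26]{DL}, and \cite{M} for its effect on cut ideals. Graph retracts are classical as well; see \cite{HN}.

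Section~\ref{notation} fixes the terminology, and Section~\ref{retracts} contains the whole proof of the theorem. Nothing in the later sections is needed for it.

In Section~\ref{applications} we reprove the two other theorems of \cite{RS}, which classify complete intersections and linear resolutions. Their original proofs go through the graphs on at most five vertices, using results of \cite{E,NP,O1,O2} and machine computations. We mainly count quadrics instead.

Section~\ref{examples} gives a graph retract which cannot be reached by neighborhood-minors and contractions, and an induced subgraph which gives no algebra retract at all. The latter answers a question from \cite[Remark~5.6]{RS}.

\section{Preliminaries and notation}\label{notation}

Here we collect the notions that occur in the theorem and its proof.

\subsection{Graphs}
We write $G_W$ for the subgraph induced on $W\subseteq V$, and $N_G(W)$ for the set of vertices adjacent to some vertex of $W$. We set $N_G[v]:=N_G(\{v\})\cup\{v\}$. The complete graph, the cycle and the path on $n$ vertices are $K_n$, $C_n$ and $P_n$.

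A \emph{map of graphs} $f\colon G\to H$ is a map $V(G)\to V(H)$ which sends the two ends of each edge to adjacent or equal vertices. An induced subgraph $H$ is a \emph{retract} of $G$ if some map of graphs $G\to H$ fixes all vertices of $H$.

\subsection{Algebra retracts}
Cut algebras are graded by $\deg u_A=1$. A graded $\KK$-algebra $R$ is an \emph{algebra retract} of a graded $\KK$-algebra $R'$ if there are degree-preserving homomorphisms $R\to R'\to R$ whose composition is the identity. A graph without edges has cut algebra $\KK$, which is trivially an algebra retract of every cut algebra. So from now on all graphs have at least one edge.

\subsection{Cut algebras}
The Laurent monomials $z:=\prod_{e\in E}t_e$ and $y_e:=s_e/t_e$ for $e\in E$ are algebraically independent, and
\[
u_A=z\prod_{e\in\Cut(A)}y_e .
\]
Thus $\KK[G]$ is a subalgebra of the polynomial ring $T_G:=\KK[z,y_e:e\in E]$. These are the usual coordinates for the algebra of the cut polytope.

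\section{Retracts of cut algebras from retracts of graphs}\label{retracts}

We begin with the class of subgraphs introduced in \cite{RS}.

\begin{Definition}\label{neighborhood}
Let $V(G)$ be the disjoint union of non-empty sets $W$ and $W'$. The graph $H=G_W$ is a \emph{neighborhood-minor} of $G$ if $W\cap N_G(W')\subseteq N_H[v]$ for some $v\in W$.
\end{Definition}

The second assertion below is \cite[Theorem~5.4]{RS}.

\begin{Theorem}\label{main}
If $H$ is a retract of a graph $G$, then $\KK[H]$ is an algebra retract of $\KK[G]$. In particular, this holds for every neighborhood-minor $H$ of $G$.
\end{Theorem}

\begin{proof}
For any map of graphs $f\colon X\to Y$, define a homomorphism of polynomial rings $f^*\colon T_Y\to T_X$ by
\[
z\mapsto z,\qquad y_e\mapsto\prod_{e'\in E(X),\ f(e')=e}y_{e'},
\]
an empty product being $1$. An edge $e'$ of $X$ has exactly one end in $f^{-1}(A)$ if and only if $f(e')$ is an edge of $Y$ with exactly one end in $A$. Hence
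\begin{equation}\label{pullback}
f^*(u_A)=u_{f^{-1}(A)}\qquad\text{for all }A\subseteq V(Y),
\end{equation}
so $f^*$ restricts to a degree-preserving homomorphism $\KK[Y]\to\KK[X]$.

Let $j\colon H\to G$ be the inclusion, and let $r\colon G\to H$ be a map of graphs with $r\circ j=\mathrm{id}$. Then $j^*(r^*(u_A))=u_{(r\circ j)^{-1}(A)}=u_A$ for all $A\subseteq V(H)$. This proves the first assertion.

If $H$ is a neighborhood-minor, let $r$ fix $W$ and send all of $W'$ to $v$. Edges inside $W$ are fixed, and edges inside $W'$ go to the vertex $v$. The ends of an edge from $w\in W$ to $W'$ go to $w$ and $v$, which are adjacent or equal because $w\in N_H[v]$. So $H$ is a retract of $G$.
\end{proof}

\begin{Example}
Let $G$ be the cycle $1,2,3,4$, let $H$ be the path $1,2,3$, and take $v=2$. Then $r^*$ is the substitution $y_{12}\mapsto y_{12}y_{14}$, $y_{23}\mapsto y_{23}y_{34}$, and $j^*$ undoes it by setting $y_{14}=y_{34}=1$.
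\end{Example}

\section{Applications}\label{applications}

We now turn to the two classification theorems of \cite{RS}. The first step is the standard comparison of Betti numbers along a retract (cf.\ \cite[Corollary~2.5]{OHH}), in the form we need. Multiple edges created by a contraction are always merged.

\begin{Proposition}\label{descent}
Let $f\colon G\to H$ be a retraction, or the quotient map of a sequence of edge contractions. Let $\lambda\colon S_H\to S_G$ be given by $q_A\mapsto q_{f^{-1}(A)}$. Then:
\begin{enumerate}
\item[(a)] $\beta_{i,j}(I_H)\leq\beta_{i,j}(I_G)$ for all $i,j$.
\item[(b)] $\lambda$ takes a minimal homogeneous system of generators of $I_H$ to part of such a system for $I_G$.
\item[(c)] If $\KK[G]$ is a complete intersection, then so is $\KK[H]$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By \eqref{pullback}, $\lambda(I_H)\subseteq I_G$. We claim that $\lambda$ has a graded left inverse $\rho$ with $\rho(I_G)\subseteq I_H$. For a retraction, take $q_B\mapsto q_{B\cap V(H)}$, which lifts $j^*$. For the contraction of one edge $e$, take $q_{f^{-1}(A)}\mapsto q_A$, and $q_B\mapsto0$ if $e\in\Cut(B)$. This also lifts a substitution $T_G\to T_H$: fix $z$, send $y_e$ to $0$, send $y_{e'}$ to $y_{f(e')}$ for one chosen preimage $e'$ of each edge of $H$, and send the other variables to $1$. For several contractions, compose.

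By functoriality, $\Tor_i^{S_H}(\KK,I_H)\to\Tor_i^{S_G}(\KK,I_G)$ is split injective. This gives (a), and for $i=0$ it gives (b). In the situation of (c), the minimal generators of $I_H$ therefore become a regular sequence in $S_G$. As $\lambda$ makes $S_G$ a polynomial extension of $S_H$, they are a regular sequence in $S_H$.
\end{proof}

Let $n:=|V|$, and omit braces in indices. Since $u_\emptyset=z$ and $u_iu_j=y_{ij}^2u_\emptyset u_{ij}$ for each edge $\{i,j\}$, the algebra $\KK[G]$ has dimension $|E|+1$. Hence
\[
h(G):=\hgt I_G=2^{n-1}-|E|-1.
\]
If $G$ is connected, a cut set determines its partition, so $I_G$ contains no linear forms. The quadrics are counted as follows. For binary graph models, the connection between quadrics and separations of the graph appears in \cite{DS}.

\begin{Lemma}\label{quadrics}
Let $G$ be connected, and let $c(D)$ be the number of components of the graph $(V,E\setminus\Cut(D))$. Then
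\[
\dim_\KK(I_G)_2=\sum\bigl(2^{n-2}-2^{n-c(D)}\bigr),
\]
where the sum runs over the unordered partitions $\{D,V\setminus D\}$ into non-empty parts.
\end{Lemma}

\begin{proof}
The left side is the number of quadratic monomials in $S_G$ minus the number of their images. Write such a monomial as $q_Aq_{A\triangle D}$, where $\triangle$ is the symmetric difference. Its image is
\[
z^2\prod_{e\in\Cut(D)}y_e\prod_{e\in\Cut(A)\setminus\Cut(D)}y_e^2,
\]
and this determines $\{D,V\setminus D\}$. The trivial partition gives the squares $q_A^2$, whose images are distinct. Every other partition gives $2^{n-2}$ monomials, whose images correspond to the $2^{n-c(D)}$ cut sets of $(V,E\setminus\Cut(D))$.
\end{proof}

All summands are non-negative, and those with $c(D)=2$ vanish. We shall use the following values. The \emph{paw} is a triangle and an edge glued at a vertex, and the \emph{bowtie} is two triangles glued at a vertex. The first six columns are all the connected graphs on four vertices.
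\begin{equation}\label{values}
\begin{array}{c|ccccccc}
G&P_4&K_{1,3}&\text{paw}&C_4&K_4\setminus e&K_4&\text{bowtie}\\ \hline
\text{partitions with }c=3&3&3&3&0&1&0&9\\
\text{partitions with }c=4&1&1&0&1&0&0&0\\
\dim_\KK(I_G)_2&9&9&6&3&2&0&36\\
h(G)&4&4&3&3&2&1&9
\end{array}
\end{equation}

Complete graphs have no quadrics. For them we use a binomial of Develin and Sullivant \cite[Section~2]{DS}, written in terms of cuts. It gives a stronger bound than the following one, which is enough here.

\begin{Lemma}\label{complete}
For $n\geq4$, the ideal $I_{K_n}$ is not generated in degrees less than $n$. The ideal $I_{K_4}$ is generated by one quartic binomial, whose terms map to $z^4\prod_ey_e^2$.
\end{Lemma}

\begin{proof}
Both terms of
\begin{equation}\label{binomial}
q_1^{n-3}q_2\cdots q_n-q_\emptyset^{n-3}q_{12}\cdots q_{1n}
\end{equation}
map to $z^{2n-4}\prod_{1<j}y_{1j}^{n-2}\prod_{1<i<j}y_{ij}^2$. Suppose that the toric ideal $I_{K_n}$ is generated in degrees less than $n$. Then it contains a non-zero difference of monomials $M-M'$, of degree $d<n$, such that $M$ divides the first term of \eqref{binomial}. Choose a vertex $w$ with $q_w\nmid M$, and write $M'=q_{A_1}\cdots q_{A_d}$ with $w\notin A_k$ for all $k$.

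For distinct $i,j\neq w$, let $a_i$ count the $A_k$ containing $i$, and let $a_{ij}$ count those containing both $i$ and $j$. In the image of $M'$, the exponents of $y_{iw}$ and $y_{ij}$ are $a_i$ and $a_i+a_j-2a_{ij}$. Comparison with the image of $M$ shows that $a_i$ is the exponent of $q_i$ in $M$ and that all $a_{ij}$ vanish. Hence $M'=M$, a contradiction.

Finally, $I_{K_4}$ is a prime of height one, so it is principal. By the first part, it is generated by \eqref{binomial}.
\end{proof}

\begin{Theorem}[{\cite[Theorem~6.9]{RS}}]\label{ci}
Let $G$ have no isolated vertices. Then $\KK[G]$ is a complete intersection if and only if $G$ is one of $K_2$, $K_3$, $P_3$, $K_2\sqcup K_2$, $C_4$, $K_4\setminus e$, $K_4$.
\end{Theorem}

\begin{proof}
If $G$ is disconnected, glue its components together at one vertex. This preserves the cut sets, hence the cut algebra, and produces a cut vertex. The only connected graph in the list with a cut vertex is $P_3$, and it arises only from $K_2\sqcup K_2$. So we may assume that $G$ is connected.

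Let $n\leq4$. For $K_2$, $K_3$, $P_3$ and $K_4$ we have $h(G)\leq 1$, so $I_G$ is principal. For $P_4$, $K_{1,3}$ and the paw, \eqref{values} shows that there are more than $h(G)$ minimal generators. For the cycle $1,2,3,4$ and for $K_4\setminus\{1,3\}$, respectively, $I_G$ contains the ideal $J$ given by
\begin{gather*}
\langle q_1q_3-q_\emptyset q_{13},\ q_2q_4-q_\emptyset q_{13},\ q_{12}q_{14}-q_\emptyset q_{13}\rangle,\\
\langle q_1q_3-q_\emptyset q_{13},\ q_2q_4-q_{12}q_{14}\rangle.
\end{gather*}
In both cases $S_G/J$ arises from a polynomial ring by $h(G)$ steps of the form $B\rightsquigarrow B[x,x']/\langle xx'-b\rangle$ with $0\neq b\in B$. The new ring is spanned over $B$ by the powers of $x$ and of $x'$. So if $B$ is a domain, it embeds in $B[x^{\pm1}]$ by $x'\mapsto b/x$. Thus $J$ is a prime of height $h(G)$, and $I_G=J$ is a complete intersection.

Let $n=5$, and let $k$ be the number of pairs of non-adjacent vertices, so that $h(G)=5+k$. Each such pair $D$ has $c(D)\geq3$. By Lemma~\ref{quadrics} there are at least $4k$ minimal generators of degree two, which is too many if $k\geq2$. If $k\leq1$, then $G/e=K_4$ for at least six edges $e$: all edges if $k=0$, and those meeting the missing edge if $k=1$. By Lemma~\ref{complete} and Proposition~\ref{descent}(b), each such $e$ gives a minimal generator whose terms map to $z^4\prod_{e'\neq e}y_{e'}^2$. These multidegrees are distinct, so $I_G$ needs at least $4k+6>h(G)$ generators.

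If $n>5$, contract $G$ to a connected graph on five vertices and apply Proposition~\ref{descent}(c).
\end{proof}

As in \cite{RS}, the zero ideal is not counted as having a linear resolution.

\begin{Theorem}[{\cite[Theorem~6.10]{RS}}]\label{linear}
Let $G$ be connected. Then $I_G$ has a linear resolution if and only if $G$ is $P_3$, the paw, or $K_4$.
\end{Theorem}

\begin{proof}
The ideals of $P_3$ and $K_4$ are principal and non-zero. For the paw with pendant edge $e$, the generators of $\KK[G]$ are the products of $1$ and $y_e$ with the four algebraically independent generators of $\KK[K_3]$. So $I_G$ is the ideal of maximal minors of a generic $2\times4$ matrix, whose Eagon--Northcott resolution is linear.

Conversely, suppose that $I_G$ has a linear resolution. The ideals of $K_2$ and $K_3$ are zero. For $n\geq5$, the ideal $I_{K_n}$ has a minimal generator of degree at least $5$ by Lemma~\ref{complete}, and one of degree $4$ because $K_4$ is a retract of $K_n$. So if $G$ is complete, then $G=K_4$.

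Otherwise $G$ has non-adjacent vertices $i,j$, and $0\neq q_iq_j-q_\emptyset q_{ij}\in I_G$. Hence $\reg I_G=2$, and $\reg\KK[H]\leq1$ for every graph $H$ obtained from $G$ by zero or more contractions. By a standard argument (cf.\ \cite{EG}), this forces
\begin{equation}\label{many}
\dim_\KK(I_H)_2\geq\binom{h(H)+1}{2}.
\end{equation}
Indeed, we may extend $\KK$ and choose a Noether normalization of $\KK[H]$ generated by linear forms. Regularity is determined by local cohomology, so it is the same over this subring. Thus $\KK[H]$ is generated over it in degrees at most one. Modulo these linear forms, $I_H$ therefore contains all quadrics in the remaining $h(H)$ variables.

The paw is the only graph in \eqref{values} which satisfies \eqref{many}. If $G$ had a cycle of length at least four, it would contract to $C_4$, $K_4\setminus e$ or $K_4$. Hence every block of $G$ is an edge or a triangle. If there were three or more blocks, $G$ would contract to a tree with three edges, that is, to $P_4$ or $K_{1,3}$. As $G$ is not complete, it has exactly two blocks. It is not the bowtie, so it is $P_3$ or the paw.
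\end{proof}

\section{Examples and further remarks}\label{examples}

Our first example shows that graph retracts give more than the operations used in \cite{RS}.

\begin{Example}
Let $x_0,\ldots,x_d$ be a shortest path between two vertices of a connected graph $G$. It is a classical fact that this path is a retract of $G$: send $x$ to $x_i$, where $i=\min\{\dist(x_0,x),d\}$. By Theorem~\ref{main}, $\KK[P_{d+1}]$ is an algebra retract of $\KK[G]$.

In particular, $\KK[P_4]$ is an algebra retract of $\KK[C_6]$. On the other hand, a neighborhood-minor $H$ of a cycle is a disjoint union of paths all of whose ends lie in $N_H[v]$, so it has at most three vertices. Moreover, contracting an edge of $C_n$ gives $C_{n-1}$ for $n\geq4$. So no sequence of these two operations leads from $C_6$ to $P_4$.
\end{Example}

In \cite[Remark~5.6]{RS} it is asked whether some induced subgraph fails to give an algebra retract. It is noted there that, for the following pair, no retract is obtained by sending variables to variables. We exclude all other graded maps too.

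\begin{Example}
Let $G$ be the wheel obtained by joining a new vertex to all vertices of the cycle $1,2,3,4$. We claim that there is no injective degree-preserving homomorphism $\KK[C_4]\to\KK[G]$.

The variables of $S_G$ are the $q_{X\cup Y}$ with $X\subseteq\{1,3\}$ and $Y\subseteq\{2,4\}$. Only $D=\{1,3\}$ and $D=\{2,4\}$ contribute in Lemma~\ref{quadrics}, so $\dim_\KK(I_G)_2=8$. A basis is formed by the binomials
\begin{align*}
F_X&=q_Xq_{X\cup\{2,4\}}-q_{X\cup\{2\}}q_{X\cup\{4\}},\\
F'_Y&=q_Yq_{Y\cup\{1,3\}}-q_{Y\cup\{1\}}q_{Y\cup\{3\}},
\end{align*}
whose sixteen terms are distinct and squarefree. By the rank of a quadric we mean the rank of its Hessian matrix. Each of these binomials has rank four, in every characteristic.

The $F_X$ involve disjoint sets of variables, so a combination of $k$ of them with non-zero coefficients has rank $4k$. The same holds for the $F'_Y$. Now sort the variables $q_{X\cup Y}$ into four groups by the parities of $|X|$ and $|Y|$. Each of the sixteen terms lies within one group, so all Hessians are block diagonal. A combination involving both an $F_X$ and an $F'_Y$ has at least three non-zero blocks. These are symmetric with zero diagonal, so the rank is at least six. Hence every quadric of rank four in $I_G$ is a multiple of one basis element.

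The ideal $I_{C_4}$ contains $Q=q_1q_3-q_\emptyset q_{13}$ and $Q'=q_2q_4-q_\emptyset q_{13}$, and each of $Q$, $Q'$ and $Q-Q'$ has rank four. An embedding $\KK[C_4]\to\KK[G]$ would lift to an injective linear substitution $S_{C_4}\to S_G$, which preserves ranks and takes $I_{C_4}$ into $I_G$. Then $Q$ and $Q'$ would go to multiples of two different basis elements, and the image of $Q-Q'$ could not have rank four. This proves the claim.
\end{Example}

The rim of this wheel is not a retract of the graph, as Theorem~\ref{main} requires. This suggests a final question.

\begin{Problem}
For which induced subgraphs $H$ of $G$, other than retracts, is $\KK[H]$ an algebra retract of $\KK[G]$?
\end{Problem}

\end{document}
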